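\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Ee}{\mathbb{E}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\hF}{\widehat{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Finite sets of regular realizations]{Finite sets of regular realizations miss almost all Galois extensions}
\author{Claude}
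\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a number field and $E/k(T)$ a finite Galois extension, with arbitrary group, whose ramification type has a hyperbolic $\ell$-part for some prime $\ell$. We prove unconditionally that only $O(x/(\log x)^{1-\epsilon})$ points of $\Pp^1(k)$ give a specialization whose ramified primes have product of norms at most $x$. For many groups $G$, it follows that any finitely many regular realizations of $G$ specialize to $0\%$ of the Galois extensions of $k$ with group $G$. Over $\Qq$, this covers all non-trivial groups of order prime to 6, all but finitely many abelian and dihedral groups, and ${\rm GL}_n(\Ff_q)$ for all but six values of $q$. We also remove the abc-conjecture from a theorem of K\"onig and Legrand on the local-global principle for specializations.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Topic of the paper}

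Let $k$ be a number field and $G$ a finite group. A {\it $G$-extension} is a Galois extension of fields with group $G$. A $G$-extension $E/k(T)$ is {\it $k$-regular} if $k$ is algebraically closed in $E$. Its specializations $E_{t_0}/k$ are then a basic source of $G$-extensions of $k$. We ask how many of the latter can be reached from finitely many $E$.

K\"onig and Legrand \cite{KL18} call a set of $k$-regular $G$-extensions of $k(T)$ {\it 1-parametric} if it reaches all of them. Their Theorem 1.1 rules out finite 1-parametric sets over $\Qq$, with listed exceptions, for groups of order prime to 6, abelian groups, dihedral groups, and the groups ${\rm GL}_n(\Ff_q)$. Local methods later gave further groups, among them symmetric and alternating groups; see \cite[\S7]{KLN19} and \cite[Appendix A]{KN}.

These results show that some extensions are missed. In \cite[Question 1.1]{KL21}, K\"onig and Legrand ask whether almost all are, as soon as $E$ avoids a small exceptional list. Over $\Qq$, they prove this when $E$ has at least 7 branch points, assuming the abc-conjecture and the lower bound in Malle's conjecture \cite[Theorem 1.3]{KL21}. For $G=\Zz/2\Zz$ and genus at least 2, Barcau and Turcas \cite[Corollary 1.3]{BT26} recently gave an unconditional proof, with a saving of $(\log x)^{\delta}$ for some $\delta>0$. Our aim is an unconditional bound which is valid for arbitrary groups and saves $(\log x)^{1-\epsilon}$.

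\subsection{Finite sets}

Given a finite extension $F/k$, let $\rr(F)$ be the product of the norms of the primes of $k$ that ramify in $F$. Here is what we obtain over $\Qq$; see Theorems \ref{t51}--\ref{t53} for other number fields and for the ordering by discriminant.

\begin{theorem}\label{main}
Let $G$ be a finite group with a non-trivial solvable normal subgroup, and $S$ a non-empty finite set of $\Qq$-regular $G$-extensions of $\Qq(T)$.

\smallskip\noindent
{\rm (1)} Suppose that we are in one of the following cases:

{\rm (a)} $|G|$ is prime to 6,

{\rm (b)} the order of the abelianization of $G$ does not divide 24,

{\rm (c)} $G$ is dihedral of order $2n$, and $n$ does not divide $37800=2^3\cdot3^3\cdot5^2\cdot7$,

{\rm (d)} $G={\rm GL}_n(\Ff_q)$ and $q\notin\{2,3,4,5,7,13\}$.

\noindent
Then, for every $\epsilon>0$, the specializations of the members of $S$ make up a proportion $O((\log x)^{-1+\epsilon})$ of the $G$-extensions $F/\Qq$ with $\rr(F)\le x$.

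\smallskip\noindent
{\rm (2)} Suppose only that $G$ is none of $\Zz/2\Zz$, $\Zz/3\Zz$, $S_3$. Then, there are $\gg x$ $G$-extensions $F/\Qq$ with $\rr(F)\le x$ which are specializations of no member of $S$.
\end{theorem}

Part (2) applies to every group in \cite[Theorem 1.1]{KL18} except the symmetric groups, and its three exceptions are necessary. Part (1) holds although the order of magnitude of the number of $G$-extensions is unknown for most of the groups involved.

\subsection{Arbitrary groups}

Let $e_1,\dots,e_r$ be the ramification indices at the branch points of a finite Galois extension $E/k(T)$. For a prime number $\ell$, let $e_i^{(\ell)}$ be the largest power of $\ell$ dividing $e_i$. We say that $E$ is {\it hyperbolic at $\ell$} if
$$\sum_{i=1}^r\Big(1-\frac1{e_i^{(\ell)}}\Big)>2.$$
If the Galois group is an $\ell$-group, this means that $E$ has genus at least 2. If the order of the Galois group has $m$ prime divisors and $r\ge 2m+4$, then $E$ is hyperbolic at some prime. Theorem \ref{main}(1) comes from the following bound.

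\begin{theorem}\label{bound}
Let $E/k(T)$ be a finite Galois extension which is hyperbolic at some prime. Then, for every $\epsilon>0$,
$$\#\{t_0\in\Pp^1(k) : \rr(E_{t_0})\le x\}\ll_{E,\epsilon}\frac{x}{(\log x)^{1-\epsilon}}.$$
\end{theorem}

For such $E$, the abc-conjecture is therefore no longer needed in \cite[Theorem 1.3]{KL21}. Even the quadratic case improves on \cite{BT26}: if $f\in\Qq[T]$ is separable of degree at least 5, then $dY^2=f(T)$ has a rational solution with $Y\ne0$ for only $O(x/(\log x)^{1-\epsilon})$ squarefree integers $|d|\le x$. The exponent $1-\epsilon$ also lets us compare specializations with the extensions that are specializations everywhere locally. This makes \cite[Theorem 1.7]{KL21} unconditional; see Theorem \ref{t54}.

One would like Theorem \ref{bound} for every $E$ of genus at least 2. We do not achieve this. For ramification types such as $(2,3,7)$, we obtain the bound only after fixing the specialization modulo a normal $\ell$-subgroup (Theorem \ref{relative}). Nor do we obtain the power saving which the abc-conjecture gives when there are enough branch points.

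\subsection{Framework of the paper}

After some background in \S2, we prove Theorem \ref{bound} in \S3. We pass to an unramified cover of $E$ whose group has a very large center, and consider the normal subgroup $N$ generated by the inertia groups that occur often in a specialization. If $N$ has large index, $t_0$ lifts to a curve of genus at least 2 over a field with few ramified primes. Otherwise, the Frobenius element at nearly every large ramified prime must lie in a tiny part of a coset of $N$, and we show that this is rare. In \S4, we construct many $G$-extensions. The applications are stated in \S5 and proved in \S6. The cover is built in \S7, and Frobenius elements are studied in \S8.

Several ideas come from earlier work. Playing embedding problems against Faltings' theorem is the method of \cite{KL18}. An alternative between residue conditions and Faltings' theorem, with a few primes held in reserve, appears for quadratic symbols in \cite{BT26}. Nilpotent extensions are counted through their inertia in \cite{KP23}. Taking differences over cubes of primes is inspired by Smith \cite{Smi}, and the treatment of polynomial maps by Green and Tao \cite{GT12}. The two deep inputs in Theorem \ref{bound} are the uniform Mordell bound of \cite{DGH21} and the Chebotarev theorem in families of \cite{LOS24}.

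\section{Basics}

Let $G_k$ be the absolute Galois group of $k$. For a (finite) prime $p$ of $k$, let $|p|$ be its norm and $I_p\subset D_p\subset G_k$ an inertia group and the corresponding decomposition group. For a finite set $V$ of primes, set $\|V\|=\prod_{p\in V}|p|$. The real number $x$ is always large, and implied constants depend only on data fixed independently of $x$. An {\it $\ell$-extension} is a Galois extension whose group is an $\ell$-group.

\subsection{Background on function field extensions}

Let $L/k(T)$ be a finite Galois extension with group $\tG$, not necessarily $k$-regular, and $X\to\Pp^1_k$ the associated cover. The genus of $L$ is taken over its field of constants. For a place $\fP$ of $L/k$, let $I_\fP\subset D_\fP\subset \tG$ be its inertia and decomposition groups.

From now on, $t_0\in\Pp^1(k)$ is never a branch point. Choose a geometric point $\xi$ of $X$ above $t_0$. The rule $\sigma(\xi)=\xi\cdot\rho_{t_0}(\sigma)$ defines a homomorphism $\rho_{t_0}:G_k\to\tG$, and the specialization $L_{t_0}$ is the fixed field of its kernel. The next lemma is classical; see \cite{KLN19} for finer statements.

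\begin{lemma}\label{local}
The following holds for all $t_0$ and all $p$ outside a finite set depending only on $L$.

\noindent
{\rm (1)} Suppose that $p$ ramifies in $L_{t_0}$. For each choice of $D_p$, there is a ramified place $\fP$, above a $k_p$-rational branch point, with $\rho_{t_0}(I_p)\subset I_\fP$ and $\rho_{t_0}(D_p)\subset D_\fP$. If $p$ splits completely in the residue field of $\fP$, then $\rho_{t_0}(D_p)\subset I_\fP$.

\noindent
{\rm (2)} If $E/k(T)$ is a Galois subextension and $L/E$ is unramified, then $L_{t_0}/E_{t_0}$ is unramified above $p$.
\end{lemma}

\begin{proof}
Away from finitely many primes, the cover and the group action extend to smooth proper models. We may assume that the closure of the ramification locus is \'etale over the base and that the cover is \'etale outside it. If $p$ ramifies in $L_{t_0}$, then $\xi$ has the same reduction as a unique ramification point $\xi'$. For $\sigma\in D_p$, the ramification points $\sigma(\xi')$ and $\xi'\cdot\rho_{t_0}(\sigma)$ have the same reduction, so they are equal. As $I_p$ fixes $\xi'$, the place defined by $\xi'$ satisfies (1). Part (2) is the Chevalley--Weil theorem.
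\end{proof}

\subsection{Extensions with restricted ramification}\label{restricted}

Fix a prime number $\ell$, a finite Galois extension $K/k$, and a finite set $\Sigma$ of primes of $k$ containing those above $\ell$ and those ramified in $K$. For a finite set $V$ of primes outside $\Sigma$, let $K_V$ be the maximal pro-$\ell$ extension of $K$ unramified at the primes not above $\Sigma\cup V$. Set $\cG_V=\Gal(K_V/k)$. By class field theory, $\cG_\emptyset$ is topologically generated by the images of finitely many elements $b_1,\dots,b_s\in G_k$, which we fix. The inertia groups of $\cG_V$ at $p\in V$ are procyclic.

\begin{lemma}\label{generators}
For each $p\in V$, let $\tau_p$ generate any inertia group of $\cG_V$ at $p$. Then, the $b_i$ and the $\tau_p$ topologically generate $\cG_V$.
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the closed subgroup they generate, and $\mathcal K=\Gal(K_V/K)$. As $\mathcal H$ surjects onto $\Gal(K/k)$, the image of $\mathcal H\cap\mathcal K$ in the Frattini quotient of $\mathcal K$ is stable under $\cG_V$. It therefore contains all conjugates of the $\tau_p$, and hence the image of $\Gal(K_V/K_\emptyset)$. Since $\mathcal H\cap\mathcal K$ also surjects onto $\Gal(K_\emptyset/K)$, this image is the whole Frattini quotient. Thus, $\mathcal K\subset\mathcal H$.
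\end{proof}

\subsection{The number of points with prescribed ramification}

By \cite[Theorem 1.1]{DGH21}, a curve of genus $g\ge2$ over a number field $F$, with Jacobian $J$, has at most $C^{1+{\rm rank}\,J(F)}$ rational points, where $C$ depends only on $g$ and $[F:\Qq]$.

\begin{proposition}\label{mordell}
Let $X$ be a curve of genus at least 2 over $K$, and $d_0\ge1$. There is $z\ge1$ such that, for every $V$, at most $z^{1+\#V}$ points of $X$ are rational over some Galois subextension $F/K$ of $K_V/K$ of degree at most $d_0$.
\end{proposition}

\begin{proof}
Enlarging $K$ and $\Sigma$, we may assume that $J[\ell]\subset J(K)$ and that $J$ has good reduction outside $\Sigma$. By Lemma \ref{generators}, subgroups of bounded index in $\cG_V$ have $O(1+\#V)$ generators. In particular, there are $e^{O(1+\#V)}$ fields $F$. Kummer theory embeds $J(F)/\ell J(F)$ into $\Hom(\Gal(K_V/F),J[\ell])$, so $J(F)$ has rank $O(1+\#V)$. Now apply the bound above.
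\end{proof}

\subsection{Elementary estimates}

Throughout the paper, we set
$$\lambda=\log\log x,\qquad y=\exp(\lambda^3).$$
A prime $p$ is {\it small} if $|p|\le y$, and {\it large} otherwise.

\begin{lemma}\label{elementary}
Fix $z\ge1$.

\noindent
{\rm (1)} If $B$ is a large enough constant, the sum of $z^{\#V}$ over the sets $V$ with $\|V\|\le x$ and $\#V>B\lambda$ is $O(x/\log x)$.

\noindent
{\rm (2)} Fix $B$ and let $a+n\le B\lambda$. Consider the tuples made of $a$ small primes followed by $n$ primes of norm at most $2x$, with product of norms at most $2^nx$. Their number is $\ll (4\log\lambda)^a(3\lambda)^n\lambda^2x/\log x$.

\noindent
{\rm (3)} Fix $m$. The sum of $z^{\#R}$ over the sets $R$ with $\|R\|\le x$ which contain at most $m$ large primes is $\ll\lambda^{O(1)}x/\log x$.
\end{lemma}

\begin{proof}
The sum in (1) is at most $2^{-B\lambda}x\prod_{|p|\le x}(1+2z/|p|)\ll x(\log x)^{2z-B\log2}$.

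For (2), the sum of $1/|p|$ is at most $4\log\lambda$ over the small primes, and at most $3\lambda/2$ over $|p|\le2x$. This handles the tuples with product at most $\sqrt x$. Any other tuple has an entry of norm at least $x^{1/(2B\lambda)}$. Fix its position and the other entries, whose norms have product $u$, say. The prime ideal theorem leaves $O(2^n\lambda x/(u\log x))$ choices for this entry, and summing gives (2). Part (3) follows from (1) and (2), since $\sum_a(4z\log\lambda)^a/a!=\lambda^{4z}$.
\end{proof}

\section{Criteria for sparse specialization sets}

\subsection{Two preliminary results}

Given a finite group $\tG$, a set $\cA\subset\tG\times\tG$, and a subgroup $N$, put
$$\beta_\cA(N)=\max_{h\in\tG}\frac{\#\big(\cA\cap(N\times hN)\big)}{|N|}.$$
The next two propositions are proved in \S7 and \S8, respectively.

\begin{proposition}\label{cover}
Let $E/k(T)$ be a finite Galois extension of genus at least 2, $P$ a normal $\ell$-subgroup of its group, and $\beta>0$. There is a finite Galois extension $L/k(T)$ containing $E$, with group $\tG$ and field of constants $k'$, which has the following properties.

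\noindent
{\rm (1)} $L/Ek'$ is an unramified $\ell$-extension. Hence, $\Gamma=\Gal(L/E^Pk')$ is a normal $\ell$-subgroup of $\tG$.

\noindent
{\rm (2)} Let $\cA$ be the union of the sets $I_\fP\times D_\fP$ over the ramified places $\fP$ of $L$. If $N$ is a subgroup of $\Gamma$ and $L^N$ has genus at most 1, then $\beta_\cA(N)\le\beta$.
\end{proposition}

Now let $\tG$ be any finite group, and $\ell$, $K$, $\Sigma$ as in \S\ref{restricted}. Let $\rho:G_k\to\tG$ be a continuous homomorphism such that $\rho(G_K)$ is an $\ell$-group. Write $V_\rho$ for the set of primes outside $\Sigma$ at which $\rho$ ramifies. Call a normal subgroup of $\rho(G_k)$ {\it frequent} if it is the normal closure of $\rho(I_p)$ for at least $|\tG|$ large primes $p\in V_\rho$. Let $N_\rho$ be the product of the frequent subgroups. It is contained in $\rho(G_K)$, and
\begin{equation}\label{rare}
\rho(I_p)\subset N_\rho\quad\text{for all but $O(1)$ large primes $p\in V_\rho$.}
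\end{equation}

\begin{proposition}\label{count}
Fix $\cA\subset\tG\times\tG$, $z\ge1$, and $\beta>0$. Consider the $\rho$ as above such that $\|V_\rho\|\le x$, $\beta_\cA(N_\rho)\le\beta$, and $\rho(I_p)\times\rho(D_p)\subset\cA$ for all $p\in V_\rho$ and all choices of $D_p$. Then,
$$\sum_\rho z^{\#V_\rho}\ll x(\log x)^{4z\beta-1}.$$
\end{proposition}

\subsection{A criterion in genus $\ge2$}

\begin{theorem}\label{relative}
Let $E/k(T)$ be a finite Galois extension of genus at least 2, $P$ a normal $\ell$-subgroup of its group, $K_0/k$ a finite Galois extension, and $\epsilon>0$. The number of $t_0\in\Pp^1(k)$ with $(E^P)_{t_0}=K_0$ and $\rr(E_{t_0})\le x$ is $O(x/(\log x)^{1-\epsilon})$.
\end{theorem}

\begin{proof}
We only consider points with $(E^P)_{t_0}=K_0$. Let $K_1$ be the compositum of $K_0$ and the constants of $E$. Then, $E_{t_0}/K_1$ is an $\ell$-extension of bounded degree, and $t_0$ lifts to an $E_{t_0}$-point of the curve of $E$. By Proposition \ref{mordell}, there is $z\ge1$ such that, for every finite set $V$ of primes,
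\begin{equation}\label{multiplicity}
\#\{t_0 : E_{t_0}/k\text{ is unramified outside }V\}\le z^{1+\#V}.
\end{equation}
Having fixed $z$, apply Proposition \ref{cover} with $\beta=\epsilon/(4z)$, and set $K=K_0k'$. Choose $\Sigma$ as in \S\ref{restricted}, containing the exceptional primes of Lemma \ref{local} for $L$.

Let $\rr(E_{t_0})\le x$, and let $\rho=\rho_{t_0}:G_k\to\tG$. We have $\rho^{-1}(\Gamma)=G_K$. Lemma \ref{local} gives $\|V_\rho\|\le x$, and $\rho(I_p)\times\rho(D_p)\subset\cA$ for $p\in V_\rho$. By \eqref{multiplicity}, each $\rho$ comes from $O(z^{\#V_\rho})$ points. So, by Proposition \ref{count}, there are $O(x(\log x)^{\epsilon-1})$ points with $\beta_\cA(N_\rho)\le\beta$.

It remains to count the points for which $N_\rho$ is a given subgroup $N$ of $\Gamma$ with $\beta_\cA(N)>\beta$. The field $L^N$ then has genus at least 2. Let $F$ be the fixed field of $\rho^{-1}(N)$, and $R$ the set of $p\in V_\rho$ with $\rho(I_p)\not\subset N$. Then, $F/K$ is a Galois subextension of $K_R/K$ of degree at most $|\Gamma|$, and $t_0$ lifts to an $F$-point of the curve of $L^N$. By Proposition \ref{mordell}, each $R$ accounts for at most $z_1^{1+\#R}$ points, for some constant $z_1$. By \eqref{rare} and Lemma \ref{elementary}(3), the total is $\ll\lambda^{O(1)}x/\log x$.
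\end{proof}

\subsection{A criterion on the ramification type}

\begin{proof}[Proof of Theorem \ref{bound}]
Let $E$ be hyperbolic at $\ell$, and let $e_t$ be its ramification index at $t\in\Pp^1(\overline k)$. Consider towers $Y\to\Pp^1_{\overline k}$ of connected $\Zz/\ell\Zz$-covers such that $m(u)=e_t^{(\ell)}/e(u|t)$ is an integer for every point $u$ of $Y$, with image $t$. By the Riemann--Hurwitz formula,
$$2g(Y)-2+\sum_u\Big(1-\frac1{m(u)}\Big)$$
is a fixed positive multiple of the degree of $Y$. We claim that some such $Y$ has genus at least 2. If not, every tower can be prolonged: by an \'etale cover in genus 1, and by a cover branched at two points with $m(u)>1$ in genus 0. Hence, some $Y$ has six points $u_1,\dots,u_6$ with $m(u_i)>1$. The class of $u_1+u_2+u_3-u_4-u_5-u_6$ is divisible by $\ell$, so $Y$ has a $\Zz/\ell\Zz$-cover branched exactly at these points. Its genus is at least 2, which proves the claim.

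The compositum of the conjugates of $\overline k(Y)$ over $k(T)$ is a finite $\ell$-extension of $\overline k(T)$. Write it as $E'\overline k$, with $E'/k(T)$ finite Galois. By Abhyankar's lemma, the ramification index of $E'$ at each $t$ divides $e_t$, and $EE'/E$ is unramified. So, $\rr(E'_{t_0})\ll\rr(E_{t_0})$ by Lemma \ref{local}(2). Apply Theorem \ref{relative} to $E'$, with $K_0$ its field of constants and $P=\Gal(E'/K_0(T))$.
\end{proof}

\section{Solving embedding problems}

We need lower bounds to compare with \S3. Bounds of the following kind are known \cite{Alb21}; we include a proof of the version we use.

\begin{proposition}\label{embedding}
Let $A\ne1$ be a normal elementary abelian $\ell$-subgroup of a finite group $G$, $\varphi_0:G_k\to G$ an epimorphism, and $M/k$ a finite Galois extension. Let $\Sigma$ be a sufficiently large finite set of places. Consider the epimorphisms $\varphi:G_k\to G$ such that

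{\rm (a)} $\varphi\equiv\varphi_0$ modulo $A$,

{\rm (b)} $\varphi$ and $\varphi_0$ are conjugate on $D_v$ for each $v\in\Sigma$,

{\rm (c)} if $\varphi$ ramifies at $p\notin\Sigma$, then $|\varphi(I_p)|=\ell$ and $p$ splits completely in $M$.

\noindent
They cut out $\gg x(\log x)^{b-1}$ fields $F$ with $\rr(F)\le x$, for some $b>0$. If $M=k$, then $b\ge1$.
\end{proposition}

\begin{proof}
Let $\Sigma$ contain the infinite places, the primes above $\ell$, and the primes ramified in $\varphi_0$ or $M$. Let it also contain, for each conjugacy class of $G$, an unramified prime whose Frobenius under $\varphi_0$ lies in this class. Let $G_k$ act on $A$ through $\varphi_0$, and set $A_p=\Hom(I_p,A)^{D_p}$ for $p\notin\Sigma$. The map
$$H^1(k,A)\to\bigoplus_{v\in\Sigma}H^1(k_v,A)\oplus\bigoplus_{p\notin\Sigma}A_p$$
has finite cokernel. Indeed, by Poitou--Tate duality \cite[(8.6.10)]{NSW08}, the characters of the cokernel come from classes in $H^1(k,\Hom(A,\mu_\ell))$ unramified outside $\Sigma$.

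Let $\mathcal R$ be the direct sum of the $A_p$ over the $p\notin\Sigma$ that split completely in $M$. The elements of $\mathcal R$ which come from classes trivial at $\Sigma$ form a subgroup $\mathcal R_0$ of finite index. For a cocycle $a$ in such a class, $\varphi=a\varphi_0$ is a homomorphism satisfying (a), (b), and (c). Its image meets every conjugacy class, so it is $G$.

Now, $|A_p|-1$ is the number of non-zero elements of $\Hom(\mu_\ell,A)$ fixed by the Frobenius at $p$. By Chebotarev's theorem, its product with the indicator function of the split primes has a mean value $b>0$. If $M=k$, then $b$ is a number of orbits, so $b\ge1$. By Wirsing's theorem on multiplicative functions \cite{Wir61}, $\mathcal R$ has $\gg x(\log x)^{b-1}$ elements whose support $V$ satisfies $\|V\|\le x$. Subtracting coset representatives changes $\|V\|$ by a bounded factor, so the same is true of $\mathcal R_0$. Finally, each field comes from $O(1)$ epimorphisms.
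\end{proof}

\section{Examples}

Let $G$ be a non-trivial finite group and $\ell_0$ the least prime divisor of $|G|$. Let $\mathcal F_G(x)$ be the set of $G$-extensions $F/k$ with $\rr(F)\le x$. Let $\mathcal D_G(x)$ be the set of those whose relative discriminant has norm at most $x^{|G|(1-1/\ell_0)}$. Each ramified prime divides the discriminant at least $|G|(1-1/\ell_0)$ times, so $\mathcal D_G(x)\subset\mathcal F_G(x)$. In this normalization, the lower bound in Malle's conjecture reads $\#\mathcal D_G(x)\gg x$. Below, $S$ is a non-empty finite set of $k$-regular $G$-extensions of $k(T)$, and $\zeta_n$ is a primitive $n$-th root of unity.

\subsection{Finite sets which miss almost all extensions}

\begin{theorem}\label{t51}
Suppose that $G$ has a non-trivial solvable normal subgroup and that each member of $S$ is hyperbolic at some prime. Then, for every $\epsilon>0$, the specializations of the members of $S$ make up a proportion $O((\log x)^{-1+\epsilon})$ of $\mathcal F_G(x)$. If $G$ has a non-trivial normal $\ell_0$-subgroup, the same holds for $\mathcal D_G(x)$.
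\end{theorem}

For many groups, the assumption on $S$ is automatic.

\begin{theorem}\label{t52}
Every $k$-regular $G$-extension of $k(T)$ is hyperbolic at some prime in each of the following cases:

\noindent
{\rm (1)} $G$ surjects onto $(\Zz/2\Zz)^4$, onto $(\Zz/3\Zz)^3$, onto $(\Zz/\ell\Zz)^2$ for a prime $\ell\ge5$, or onto $\Zz/\ell\Zz$ for a prime $\ell$ with $[k(\zeta_\ell):k]\ge3$,

\noindent
{\rm (2)} $k=\Qq$, and the abelianization of $G$ is a quotient of neither $\Zz/12\Zz$ nor $(\Zz/2\Zz)^2\times\Zz/6\Zz$,

\noindent
{\rm (3)} $k=\Qq$, and $G$ is dihedral of order $2n$ with $n\nmid37800$.
\end{theorem}

Cases (a), (b), and (d) of Theorem \ref{main}(1) fall under (2), and case (c) is (3). So, Theorem \ref{main}(1) follows from these two theorems.

\subsection{Finite groups with no finite 1-parametric set over $k$}

\begin{theorem}\label{t53}
Suppose that $G$ has a non-trivial solvable normal subgroup and is none of the following:

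{\rm (a)} cyclic of even order $n$, with $\zeta_n\in k$,

{\rm (b)} cyclic of order $n$ or dihedral of order $2n$, with $n$ odd and $\zeta_n+\zeta_n^{-1}\in k$.

\noindent
Then, $\gg x$ elements of $\mathcal F_G(x)$ are specializations of no member of $S$.
\end{theorem}

The excluded groups have a generic polynomial with one parameter over $k$ \cite[\S2.3]{DKLN}, so they must be excluded. The case $k=\Qq$ is Theorem \ref{main}(2).

\subsection{The local-global principle}

Say that $F/k$ is a {\it local specialization} of $E/k(T)$ if $Fk_v/k_v$ is a specialization of $Ek_v/k_v(T)$ for every place $v$.

\begin{theorem}\label{t54}
Let $E/k(T)$ be a $k$-regular $G$-extension which is hyperbolic at some prime. Suppose that one of its inertia groups contains a central element of $G$ of prime order $\ell$. Then, for some $\delta>0$, the specializations of $E$ make up a proportion $O((\log x)^{-\delta})$ of its local specializations in $\mathcal F_G(x)$. If $\ell=\ell_0$, the same holds in $\mathcal D_G(x)$. Both conclusions hold if $k=\Qq$, $G$ is abelian, and $E$ has at least 7 branch points.
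\end{theorem}

\section{Proofs of Theorems \ref{t51}--\ref{t54}}

We use the classical lists recalled in \cite[Propositions 7.1, 7.2, and 7.4]{KL18}. An abelian group with a regular realization of genus at most 1 is cyclic, $(\Zz/2\Zz)^2$, $(\Zz/2\Zz)^3$, $\Zz/2\Zz\times\Zz/4\Zz$, or $(\Zz/3\Zz)^2$. Over $\Qq$, it is cyclic of order $1$, $2$, $3$, $4$, or $6$, or $(\Zz/2\Zz)^2$, or $(\Zz/2\Zz)^3$. Still over $\Qq$, a dihedral realization of genus 0 has type $(2,2,n)$ with $n\le6$, and every realization of genus 1 has type $(2,2,2,2)$.

\subsection{Proof of Theorem \ref{t51}}

Since $S\ne\emptyset$, Hilbert's irreducibility theorem provides an epimorphism $G_k\to G$. The group $G$ has a normal elementary abelian subgroup $A\ne1$, so Proposition \ref{embedding} with $M=k$ gives $\#\mathcal F_G(x)\gg x$. Under the last assumption, $A$ can be taken to be an $\ell_0$-group. Then, (b) and (c) show that the discriminants of the fields obtained have norm $\ll\rr(F)^{|G|(1-1/\ell_0)}$, so $\#\mathcal D_G(x)\gg x$. Theorem \ref{bound} concludes the proof.

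\subsection{Proof of Theorem \ref{t52}}

Suppose that $E$ is hyperbolic at no prime. The same is true of its Galois subextensions. In particular, those of prime power degree have genus at most 1. This contradicts the lists above in cases (1) and (2), except possibly for the quotient $\Zz/\ell\Zz$ in (1). There, $\ell\ge5$ and the Branch Cycle Lemma gives at least 3 branch points of index $\ell$, which is again a contradiction.

For (3), first consider a $\Qq$-regular realization of genus 1. As it has type $(2,2,2,2)$, every element of order at least 3 in its group is a translation by a rational point of the Jacobian. By Mazur's theorem \cite{Maz77}, this order is at most 10 or equal to 12.

Let $q=\ell^a>1$ be a prime power dividing $n$, and $E_q$ a dihedral subextension of $E$ of degree $2q$. If $\ell=2$, then $E_q$ has genus at most 1, so $q\le8$. Let $\ell$ be odd. By the Branch Cycle Lemma, an index $\ell^b\ge7$ in $E_q$ would occur at least 3 times, making $E_q$ hyperbolic at $\ell$. So, all indices of $E_q$ are 2, 3, or 5. Set $q'=q/\ell$ if $\ell\le5$, and $q'=q$ otherwise. The dihedral subextension of $E_q$ of degree $2q'$ only has indices 2, and at most 4 branch points. If $q'>1$, its genus is 1, so $q'\in\{3,5,7,9\}$. Altogether, $n$ divides $8\cdot27\cdot25\cdot7=37800$.

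\subsection{Proof of Theorem \ref{t53}}

We first find an epimorphism $\varphi_0:G_k\to G$ and finitely many primes such that no field with the same completions at these primes is a specialization of a member of $S$ of genus at most 1. If there is no such member, any $\varphi_0$ will do. Otherwise, $G$ is cyclic, dihedral, $A_4$, $S_4$, or a semidirect product of a group of translations and a cyclic group. It is thus an iterated semidirect product of abelian groups. For such groups, the completions of a $G$-extension can be prescribed at finitely many primes not dividing $|G|$, provided their groups embed into $G$ \cite[Theorem 1.1]{DLN17}. For each $E\in S$ of genus at most 1, we use a separate prime $p$ of large norm and contradict Lemma \ref{local}(1).

First, suppose that $G$ contains $(\Zz/m\Zz)^2$ for a prime $m$. Take $p$ completely split in $k(\zeta_m)$ and in the residue fields of the ramified places of $E$. Prescribe the $(\Zz/m\Zz)^2$-extension of $k_p$, which is ramified and not cyclic. From now on, $G$ has no such subgroup.

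Next, suppose that $E$ has genus 1. Then, $G$ contains a translation of prime order $m$. Otherwise, $G$ would act faithfully on the $k$-line of regular differentials, and would be an excluded group. The translations in $G$ form a cyclic normal subgroup, so $G$ has a normal subgroup of order $m$. It is the only subgroup of order $m$, as $G$ does not contain $(\Zz/m\Zz)^2$. Hence, the inertia groups of $E$ have order prime to $m$. Prescribe a ramified $\Zz/m\Zz$-extension at a prime split in $k(\zeta_m)$.

Finally, suppose that $E$ has genus 0. Then, $G$ is cyclic of order $n$, or dihedral of order $2n$ with $n$ odd. Taking traces on the space of global vector fields gives $\zeta_n+\zeta_n^{-1}\in k$. So, $G$ is cyclic, $n$ is even, and $\zeta_n\notin k$. By the Branch Cycle Lemma, each branch point generates the quadratic extension $k(\zeta_n)$. Prescribe a ramified quadratic extension at a prime inert in $k(\zeta_n)$.

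Now apply Proposition \ref{embedding} to $\varphi_0$ and a normal elementary abelian subgroup $A\ne1$, with $M=k$ and with the above primes in $\Sigma$. We get $\gg x$ fields $F\in\mathcal F_G(x)$, none of which comes from a member of genus at most 1. They all contain the fixed field $K_0$ of $\varphi_0^{-1}(A)$. If such an $F$ equals $E_{t_0}$ for some $E\in S$ of genus at least 2, then $K_0=(E^P)_{t_0}$ for a normal subgroup $P$ of order $|A|$. By Theorem \ref{relative}, this happens for $o(x)$ fields.

\subsection{Proof of Theorem \ref{t54}}

Let $X$ be the curve of $E$, and $A$ a central subgroup of order $\ell$ which fixes a geometric point $\xi'$. Let $\varphi_0=\rho_{t_0}$ be surjective. Take $M$ containing $E_{t_0}$ and the field of definition of $\xi'$, and let $\varphi$ be as in Proposition \ref{embedding}.

If $\Sigma$ is large enough, the twist $X_\varphi$ has points over all completions. At $v\in\Sigma$, it is isomorphic to $X_{\varphi_0}$, which has a $k$-point. At $p\notin\Sigma$ unramified in $\varphi$, it has good reduction, so the Weil bound and Hensel's lemma apply. At the remaining primes, $\varphi(D_p)\subset A$, and $\xi'$ gives a $k_p$-point. A smooth curve with a $k_v$-point has infinitely many, so we may avoid the ramification points. By the twisting lemma \cite{Deb99}, the field cut out by $\varphi$ is a local specialization. There are thus $\gg x(\log x)^{b-1}$ local specializations in $\mathcal F_G(x)$, and in $\mathcal D_G(x)$ if $\ell=\ell_0$. Apply Theorem \ref{bound} with $\epsilon=b/2$.

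If $G$ is abelian, some inertia group has order divisible by $\ell_0$, since these groups generate $G$. If moreover $k=\Qq$ and $E$ is hyperbolic at no prime, then $|G|$ has no prime divisor $\geq 5$. The maximal subextensions of 2-power and 3-power degree then have at most 4 and 2 branch points, so $E$ has at most 6. This proves the last assertion.

\section{Appendix A: covers with a large center}

We prove Proposition \ref{cover}. Let $g\ge2$ be the genus of $E$, and $\Omega$ the maximal unramified pro-$\ell$ extension of $E\overline k$. Set $\Pi=\Gal(\Omega/k(T))$ and $M=\Gal(\Omega/E\overline k)$. Then, $M$ is the pro-$\ell$ completion of a surface group of genus $g$. Let $M'$ be its closed commutator subgroup, and let $V$ and $Q$ be the Frattini quotients of $M$ and $M'$. The group $Q$ is a module over $\Lambda=\Ff_\ell[[M/M']]$, a power series ring in $2g$ variables, with maximal ideal $\mathfrak m$. Set $W_j=\mathfrak m^jQ/\mathfrak m^{j+1}Q$.

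\begin{lemma}\label{invariants}
We have $\dim W_j^\Pi\gg j^3$ for $j$ in some infinite arithmetic progression.
\end{lemma}

\begin{proof}
The module $Q$ is the inverse limit of the groups $H_1(\,\cdot\,,\Ff_\ell)$ of the finite abelian $\ell$-covers of the surface. Using the cell structure with one vertex, $2g$ edges, and one face, we see that $Q$ is the middle homology of a complex $\Lambda\to\Lambda^{2g}\to\Lambda$. It is finitely generated of rank at least $2g-2>0$. The graded module $W=\bigoplus_jW_j$ over $\mathcal O={\rm Sym}(V)$ has the same Krull dimension $2g$, so it is not a torsion module.

Commutators give a surjection $\bigwedge^2V\to W_0$, and $W_0$ generates $W$. Hence, $\Pi$ acts on $W$ through its image $\Phi$ in ${\rm GL}(V)$. This finite group acts faithfully on the fraction field of $\mathcal O$. By Hilbert's Theorem 90,
$$W\otimes_{\mathcal O}{\rm Frac}(\mathcal O)=W\otimes_{\mathcal O^\Phi}{\rm Frac}(\mathcal O^\Phi)$$
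has a non-zero invariant element. As invariants commute with localization, $W^\Phi$ contains a homogeneous element which is not torsion over $\mathcal O^\Phi$. The ring $\mathcal O^\Phi$ contains $2g\ge4$ algebraically independent homogeneous elements of the same degree. Multiplying by monomials in them proves the lemma.
\end{proof}

Take $j$ in this progression, and let $M_1\subset M'$ be the preimage of $\mathfrak m^{j+1}Q$. The group $M/M_1$ has class at most $j+2$, and its commutator subgroup is finite of exponent $\ell$. Set $q=\ell^{j+2}$. Since $q>j+2$ and $\ell$ divides $\binom qi$ for $0<i<q$, the Hall--Petrescu formula shows that $u\mapsto u^q$ is an endomorphism of $M/M_1$. Let $M_2\subset M$ be the preimage of its image. It is open in $M$ and normal in $\Pi$. As $M/M'$ is torsion-free, $M_2\cap M'=M_1$. Therefore, $Z=W_j^\Pi$ embeds into $M/M_2$, and it is central in $\Pi/M_2$.

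Choose an open normal subgroup $U$ of $\Pi$ which fixes $E$ and satisfies $U\cap\Gal(\Omega/\overline k(T))\subset M_2$. Let $L$ be the fixed field of $UM_2$. Then, $L\overline k=\Omega^{M_2}$, and part (1) of the proposition holds, with $\Gamma=\Gal(\Omega/E^P\overline k)/M_2$. Enlarging the constants, we may assume that all ramified places of $L$ have residue field $k'$.

\begin{lemma}\label{index}
If $N$ is a subgroup of $\Gamma$ and $L^N$ has genus at most 1, then $[\Gamma:N]\le\ell^{3(2j+3)|P|}$.
\end{lemma}

\begin{proof}
The group $M/M_2$ has a $\Pi$-stable series of length $2j+3$ whose factors are $\Ff_\ell$-vector spaces centralized by $M$. On each factor, $\Gamma$ acts through an $\ell$-group of order at most $|P|$. The $|P|$-th power of the augmentation ideal of this group vanishes. So, there is a central series $\Gamma=\Gamma_0\supset\dots\supset\Gamma_d=1$ with elementary abelian factors and $d\le(2j+3)|P|$ below $M/M_2$, to which we must add a central series of $\Gamma/(M/M_2)$. The factor $W_j$ aside, no step is lost in doing so: more precisely, we may bound the two parts separately, as follows.

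For consecutive terms $\Gamma_i\supset\Gamma_{i+1}$ of the resulting series, $\Gamma_{i+1}N$ is normal in $\Gamma_iN$, with elementary abelian quotient. This quotient acts faithfully on the curve of $L^{\Gamma_{i+1}N}\subset L^N$, which has genus at most 1. Its order is therefore at most $\ell^3$. It is at most $\ell^2$ unless this curve has genus 1 and its quotient has genus 0, which happens for at most one $i$. Set $e=(2j+3)|P|$. The series has at most $e$ steps below $M/M_2$, and the steps above contribute at most $|P|\le\ell^{|P|}$ to the index. Hence, $[\Gamma:N]\le\ell^{2e+1+|P|}\le\ell^{3e}$.
\end{proof}

Let $e_1,\dots,e_r$ be the ramification indices of $E$, which are also those of $L$. Set $G_0=\Gal(L/k'(T))$, so that $|G_0|\le[E:k(T)]\cdot|\Gamma|$. There are $|G_0|/e_i$ places $\fP$ above the $i$-th branch point, and $D_\fP\cap G_0=I_\fP$. Each of them contributes to $\cA$ at most $e_i^2$ pairs with second entry in a given coset of $G_0$. The group $Z$ permutes these places freely, because $L/Ek'$ is unramified. It does not change $I_\fP\times D_\fP$, because it is central. Hence,
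$$\beta_\cA(N)\le[E:k(T)]\,(e_1+\dots+e_r)\,\frac{[\Gamma:N]}{|Z|}.$$
If $L^N$ has genus at most 1, Lemmas \ref{invariants} and \ref{index} make this at most $\beta$ for large $j$. This proves Proposition \ref{cover}.

\section{Appendix B: Frobenius elements at ramified primes}

We prove Proposition \ref{count}. We may fix $H=\rho(G_k)$ and $N=N_\rho$. Thus, $N$ is a normal $\ell$-subgroup of $H$ with $\beta_\cA(N)\le\beta$. Set $c=|\tG|$, $N_1=N$, and $N_{d+1}=[N_d,N]$, so that $N_{c+1}=1$. A quantity is {\it negligible} if it is $O((\log x)^{-A})$ for every $A$.

We replace $\rho$ by a homomorphism defined on a free group, and keep only the relations at some of the ramified primes. A bounded number of other primes, whose relations are dropped, then serve to equidistribute the Frobenius elements.

\subsection{Differences}

For $f:\{0,1\}^d\to H$, with variable $\eta$, set $\partial_if=(f|_{\eta_i=0})^{-1}f|_{\eta_i=1}$ and $\Delta f=\partial_d\cdots\partial_1f\in H$. By induction on $d$,
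\begin{equation}\label{top}
f(1,\dots,1)=W(f)\cdot\Delta f,
\end{equation}
where $W(f)$ is a fixed word in the values of $f$ at the other points.

\begin{lemma}\label{difference}
Let $f(\eta)=h_0\,g_1^{\eta_{i_1}}h_1\cdots g_r^{\eta_{i_r}}h_r$, with $g_j\in N$ and $h_j\in H$. Then, $\Delta f\in N_d$. Its class modulo $N_{d+1}$ does not change if the $h_j$ are multiplied by elements of $N$.
\end{lemma}

\begin{proof}
Write $f(\eta)=h_0\cdots h_r\prod_j\tilde g_j^{\,\eta_{i_j}}$, where $\tilde g_j$ is the conjugate of $g_j$ by $h_j\cdots h_r$. Then, $\Delta f$ is the value at $(\tilde g_j)_j$ of a word in $r$ letters. For each $i$, this word becomes trivial when the letters with $i_j=i$ are set to 1. So, every non-constant monomial in its Magnus expansion has degree at least $d$. By Magnus' theorem, the word lies in the $d$-th term of the lower central series. Its value thus lies in $N_d$ and, modulo $N_{d+1}$, depends only on the $\tilde g_j$ modulo $N_2$. These depend only on the $g_j$ and on the $h_j$ modulo $N$.
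\end{proof}

\subsection{Exceptional fields}

Set $d_1=|H|^{3^c}$. We use \cite[Definition 1.8 and Theorem 1.9]{LOS24}, which give the following. For $0<\epsilon<1$, there are $c_1,c_2>0$ and a set of exceptional fields, at most $Y^{\epsilon+o(1)}$ of which have absolute discriminant $d_F\le Y$. If $F/k$ is a non-trivial Galois extension of degree at most $d_1$ which is not exceptional, and $\chi$ is a faithful irreducible character of $\Gal(F/k)$, then
\begin{equation}\label{chebotarev}
\Big|\sum_{|p|\le X}\chi({\rm Frob}_p)\Big|\le\frac X{\log X}\exp\big(-c_1\sqrt{\log X}\big)\quad\text{for all }X\ge(\log d_F)^{c_2}.
\end{equation}
Here, ramified primes are omitted. Take $\epsilon=1/(10d_1)$, and let $\mathfrak B$ be the family of the sets of ramified primes of the exceptional fields. Since $d_F\ll\rr(F)^{d_1}$, there are $O(Y^{1/4})$ sets $V\in\mathfrak B$ with $\|V\|\le Y$.

Let $\cU$ be the set of primes $p\notin\Sigma$ with $|p|\le2x$. For $R\subset\cU$, put
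$$\mu(R)=\sum_{V\in\mathfrak B,\ \|V\|>y}\frac1{\|V\setminus(\Sigma\cup R)\|}.$$
Call $R$ {\it good} if $\mu(R)\le y^{-1/4}$. Using $2^{\#V}\ll\|V\|^{1/4}$, we find
$$\sum_{R\subset\cU}\frac{\mu(R)}{\|R\|}\ll\log x\sum_{V\in\mathfrak B,\ \|V\|>y}\frac{2^{\#V}}{\|V\|}\ll y^{-1/2}\log x.$$
So, the sum of $1/\|R\|$ over the sets $R$ that are not good is negligible.

Let $R_\rho$ consist of the $p\in V_\rho$ that are small or satisfy $\rho(I_p)\not\subset N$. By \eqref{rare}, it contains $O(1)$ large primes. By Lemma \ref{generators}, at most $|H|^{s+\#V}$ homomorphisms have $V_\rho=V$. By Lemma \ref{elementary}(1), we may then discard those with $\#V_\rho>B\lambda$, for a suitable constant $B$. Each remaining set $V$ contributes $(\log x)^{O(1)}$, and $O(x/\|R\|)$ of them contain a given $R$. So, we may also assume that $R_\rho$ is good.

\subsection{Random words}

For each $p\in\cU$, fix a generator of inertia and a Frobenius element in a common decomposition group of $\cG_\cU$. Let $(\tau_p,\sigma_p)$ be the conjugate of this pair by $u_p$, where the $u_p\in\cG_\cU$ are independent and Haar distributed.

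For $V\subset\cU$, let $\hF_V$ be the free profinite group on letters $\mathsf b_1,\dots,\mathsf b_s$ and $\mathsf t_p$ ($p\in V$). By Lemma \ref{generators}, the rules $\mathsf b_i\mapsto b_i$ and $\mathsf t_p\mapsto\tau_p$ define a surjection $\pi_V:\hF_V\to\cG_V$. Given the $u_p$, choose the words $w_p\in\pi_\cU^{-1}(\sigma_p)$ independently and uniformly.

The retraction $\hF_\cU\to\hF_V$ that kills the other letters maps $\ker\pi_\cU$ onto $\ker\pi_V$, since $\cG_V$ is obtained from $\cG_\cU$ by killing the $\tau_p$ with $p\notin V$. Moreover, $\pi_V$ depends only on $(u_q)_{q\in V}$. This gives:

\smallskip\noindent
($*$) {\it Conditionally on $(u_q)_{q\in V}$, the images of the $w_p$ in $\hF_V$ are independent. For $p\notin V$, the image of $w_p$ is a uniform lift of a uniform element of the Frobenius class of $p$ in $\cG_V$.}

\subsection{Reduction to boxes}

An {\it interval} is the set of primes $p$ with $2^jy<|p|\le2^{j+1}y$, for some integer $j\ge0$ with $2^jy\le x$. A {\it frame} consists of:

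\noindent
- a good set $R$ with $O(1)$ large primes, and a homomorphism $\theta_0:\hF_R\to H$ which is surjective modulo $N$,

\noindent
- elements $g_1,\dots,g_m\in N$ with $m=O(1)$, and a partition of $\{1,\dots,m\}$ into $c$ parts, such that the $g_i$ in each part have normal closure $N$ in $H$,

\noindent
- intervals $\mathcal Q_1,\dots,\mathcal Q_m,\mathcal P_1,\dots,\mathcal P_n$, whose product is the {\it box} of the frame.

\noindent
We require that $\#R+m+n\le B\lambda$, and that $\|R\|$ times the product of the lower ends of the intervals be at most $x$. Frames do not depend on the random choices.

Extend $\theta_0$ to $\hF_\cU$ through the retraction. For $(\bq,\bp)$ in the box and $\mathbf g'\in N^n$, define $\theta:\hF_\cU\to H$ by
\begin{equation}\label{theta}
\theta(\mathsf b_i)=\theta_0(\mathsf b_i),\qquad\theta(\mathsf t_v)=\theta_0(\mathsf t_v)\prod_{i:\,q_i=v}g_i\prod_{\nu:\,p_\nu=v}g'_\nu.
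\end{equation}
Call $(\bq,\bp,\mathbf g')$ a {\it solution} if $(g'_\nu,\theta(w_{p_\nu}))\in\cA$ for all $\nu$.

\begin{lemma}\label{solutions}
The expected number of solutions, divided by the size of the box, is at most $\beta^n$ plus a negligible term, uniformly in the frame.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{count}]
Given $\rho$, set $R=R_\rho$. For each frequent subgroup, pick $c$ large primes which give rise to it, and put one in each of $c$ parts. Call these primes $q_1,\dots,q_m$. List the other primes of $V_\rho\setminus R$ as $p_1,\dots,p_n$, in any of the $n!$ orders. For every outcome of the random choices, the values $\rho(b_i)$ and $\rho(\tau_p)$ then define a frame and a solution with $\theta=\rho\circ\pi_\cU$. As $\theta$ determines $\rho$, the sum to be bounded is at most the total number of solutions in all frames, weighted by $z^{\#R+m+n}/n!$.

Consider the frames with given $n$ for which $R$ has $a$ small primes. There are $O(|H|^a)$ choices for $\theta_0$, the $g_i$, and the partition. By Lemma \ref{elementary}(2), the sizes of the boxes of these frames add up to
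$$\ll\frac{(4|H|\log\lambda)^a}{a!}\,(3\lambda)^n\,\frac{\lambda^{O(1)}x}{\log x}.$$
Take expectations, use Lemma \ref{solutions}, and sum over $a$ and $n$. The terms $\beta^n$ give $\ll\lambda^{O(1)}x(\log x)^{3z\beta-1}$. The other terms give a negligible multiple of $x$.
\end{proof}

\subsection{Proof of Lemma \ref{solutions}}

We may assume $n\ge1$. Let $1\le d\le c$, and let $\psi=(\psi_1,\dots,\psi_n)$ be a non-trivial character of $(N_d/N_{d+1})^n$, say with $\psi_{\nu_0}\ne1$. The $d$-fold commutator is a multilinear map on $N/N_2$ whose image generates $N_d/N_{d+1}$. Also, $N/N_2$ is generated by the $\theta_0(\hF_R)$-conjugates of the $g_i$ in any one part. So, there are $d$ indices in distinct parts, which we denote by $1,\dots,d$, and $v_1,\dots,v_d\in\hF_R$, such that
$$\gamma=\big[g_1^{\theta_0(v_1)},\dots,g_d^{\theta_0(v_d)}\big]\quad\text{satisfies}\quad\psi_{\nu_0}(\gamma)\ne1.$$

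For $\bq\in\mathcal Q_1\times\dots\times\mathcal Q_d$ and $\eta\in\{0,1\}^d$, define $\theta_{\bq,\eta}$ by \eqref{theta}, with $g_i$ replaced by $g_i^{\eta_i}$ for $i\le d$, and with the other $g_i$ and all $g'_\nu$ replaced by 1. For $w\in\hF_\cU$, put
$$\delta(w,\bq)=\Delta\big(\eta\mapsto\theta_{\bq,\eta}(w)\big).$$
Approximating $w$ by a finite word, we see that Lemma \ref{difference} applies, so $\delta(w,\bq)\in N_d$. Set
$$\Theta_\psi(\bp)=\mathop{\Ee}_{\bq^0,\bq^1}\ \prod_{\nu=1}^n\ \prod_{\omega\in\{0,1\}^d}\psi_\nu\big(\delta(w_{p_\nu},\bq^\omega)\big)^{(-1)^{\omega_1+\dots+\omega_d}}.$$
Here, the average is over $\bq^0,\bq^1\in\mathcal Q_1\times\dots\times\mathcal Q_d$, and $\bq^\omega=(q_i^{\omega_i})_i$. This number is the $2^d$-th power of a box norm, so it lies in $[0,1]$.

\subsubsection{The mean of $\Theta_\psi(\bp)$, over $\bp$ and the random choices, is negligible}\label{step1}

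Each entry of $(\bq^0,\bq^1,\bp)$ equals a given prime $v$ with probability $O(\log x/|v|)$, and only large primes occur. So, up to a negligible error, the entries are distinct and lie outside $R$. Let $V$ be the union of $R$ and the entries of $\bq^0$ and $\bq^1$. The probability that $\Sigma\cup V$ contains a set $V'\in\mathfrak B$ with $\|V'\|>y$ is at most $(\log x)^{O(1)}\mu(R)$. As $R$ is good, we may exclude this case too.

Fix $\bq^0$, $\bq^1$, the $p_\nu$ with $\nu\ne\nu_0$, and $(u_q)_{q\in V}$. Write the factor of index $\nu_0$ as $f(w_{p_{\nu_0}})$. Each factor depends only on the image of its word in $\hF_V$. By ($*$), it suffices to show that the average of $\Ee f(w_p)$ over $p\in\mathcal P_{\nu_0}\setminus V$ is negligible.

There are at most $3^d$ homomorphisms $\theta_{\bq^\omega,\eta}$, so $f$ factors through a quotient $Y$ of $\hF_V$ of order at most $d_1$. Let $\overline Y$ be the quotient of $Y$ by the image of $\ker\pi_V$. It is a quotient of $\cG_V$, and ($*$) gives
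$$\Ee f(w_p)=\sum_\chi\langle f,\chi\rangle_Y\,\chi({\rm Frob}_p),$$
where $\chi$ runs over the irreducible characters of $\overline Y$, and $|\langle f,\chi\rangle_Y|\le1$.

Consider the word $\kappa=[\mathsf t_{q_1^0}^{v_1},\dots,\mathsf t_{q_d^0}^{v_d}]$. Its image under $\theta_{\bq^\omega,\eta}$ is $\gamma$ if $\omega=(0,\dots,0)$ and $\eta=(1,\dots,1)$, and is 1 otherwise. By \eqref{top}, $f(w\kappa)=\psi_{\nu_0}(\gamma)f(w)$ for all $w$. Hence, $\langle f,\chi\rangle_Y=0$ if $\kappa\in\ker\chi$, and in particular if $\chi$ is unramified at $q_1^0$.

Every other $\chi$ is a faithful character of the group of a Galois extension $F/k$ of degree at most $d_1$, whose ramified primes lie in $\Sigma\cup V$ and include $q_1^0$. Such a field is not exceptional, and $\log d_F\ll\log x$. So, \eqref{chebotarev} holds for all $X\ge y$. Since $\exp(-c_1\sqrt{\log y})=\exp(-c_1\lambda^{3/2})$ is negligible, the claim follows.

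\subsubsection{Equidistribution}

Fix the random choices, $\bp$, and $\mathbf g'$. For $\bq\in\mathcal Q_1\times\dots\times\mathcal Q_m$, set $\Psi(\bq)=(\theta(w_{p_\nu}))_\nu$. This lies in the coset $\mathcal C=(\theta_0(w_{p_\nu}))_\nu N^n$, which does not depend on $\bq$ or $\mathbf g'$. For $\mathbf a\in\mathcal C$, let $\alpha_d$ be the proportion of $\bq$ with $\Psi(\bq)\in\mathbf aN_d^n$. Then, $\alpha_1=1$, and orthogonality of characters gives
\begin{equation}\label{layers}
\alpha_{d+1}\le\frac{\alpha_d}{[N_d:N_{d+1}]^n}+\sum_{\psi\ne1}\Big|\mathop{\Ee}_{\bq}\ \mathbf 1_{\Psi(\bq)\in\mathbf aN_d^n}\ \psi\big(\mathbf a^{-1}\Psi(\bq)\big)\Big|.
\end{equation}

Given $\psi$, use the indices $1,\dots,d$ chosen for it above, and fix the other $q_i$. Let $\Psi_\eta$ be obtained from $\Psi$ by replacing $g_i$ by $g_i^{\eta_i}$ for $i\le d$. By \eqref{top} and Lemma \ref{difference},
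$$\Psi\equiv W\cdot\big(\delta(w_{p_\nu},\bq)\big)_\nu\pmod{N_{d+1}^n},$$
where $W$ is a word in the $\Psi_\eta$ with $\eta\ne(1,\dots,1)$. Split $\mathcal Q_1\times\dots\times\mathcal Q_d$ according to the values of these $\Psi_\eta$. There are at most $|H|^{2^dn}=(\log x)^{O(1)}$ pieces. On each piece, the function averaged in \eqref{layers} is a constant of modulus at most 1 times $\prod_\nu\psi_\nu(\delta(w_{p_\nu},\bq))$.

Now, $\Psi_\eta$ does not depend on $q_i$ if $\eta_i=0$. So, the indicator function of a piece is a product of $d$ indicator functions, the $i$-th of which does not depend on $q_i$. Applying the Cauchy--Schwarz inequality once in each variable removes them. Each piece therefore contributes at most $\Theta_\psi(\bp)^{1/2^d}$. Iterating \eqref{layers}, we find that the proportion of $\bq$ with $\Psi(\bq)=\mathbf a$ is at most
$$|N|^{-n}+(\log x)^{O(1)}\sum_{d,\,\psi\ne1}\Theta_\psi(\bp)^{1/2^d}.$$

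Finally, as $\beta_\cA(N)\le\beta$, at most $(\beta|N|)^n$ pairs $(\mathbf g',\mathbf a)\in N^n\times\mathcal C$ satisfy $(g'_\nu,a_\nu)\in\cA$ for all $\nu$. Sum over these pairs, and average over $\bp$ and the random choices. The first term gives at most $\beta^n$. There are $(\log x)^{O(1)}$ pairs and characters, so the rest is negligible by \S\ref{step1} and Jensen's inequality. This proves Lemma \ref{solutions}. \qed

\end{document}
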